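\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\title[Failure of linear decay for the Zakharov--Kuznetsov equation]{Failure of linear decay for solutions\\ to the two-dimensional Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study localized solutions to the quadratic Zakharov--Kuznetsov equation in the plane.
By testing against wave packets, we show that no nonzero solution of this kind, however small, both scatters and decays at the linear rate $t^{-2/3}$.
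If the initial mean is nonnegative, the decay itself always fails.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for the Zakharov--Kuznetsov equation
\begin{equation} \label{zk}
\begin{aligned}
& u_t + \partial_x \Delta u + (u^2)_x = 0, \\
& u(0,z) = u_0(z),
\end{aligned}
\end{equation}
where $z=(x,y) \in \R^2$, $t \ge 0$, and $u$ is real valued.
The equation describes ion-acoustic waves in a magnetized plasma (see \cite{ZK74, LLS13}).

Let us review what is known about its large time behavior.
Faminskii \cite{Fam95} proved that \eqref{zk} is globally well-posed in $H^1(\R^2)$.
The $L^2$ norm and the energy are conserved, so that the $H^1$ norm stays bounded.
Throughout, a solution means such an $H^1$ solution.
There are solitons of arbitrarily small $H^1$ norm, but they all have the same $L^1$ norm.
It is therefore natural to ask whether small \emph{localized} solutions decay and scatter like free solutions.
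Small data scattering was obtained by Farah et al. \cite{FLP12} when $u^2$ is replaced by $u^k$ with $k \ge 4$, and by Anjolras \cite{Anj25} and Correia and Kinoshita \cite{CK25} for $k=3$.
For the quadratic equation, Herr and Kinoshita \cite{HK21} proved it in dimensions five and higher.
The quadratic equation in the plane is the borderline case.
M\'endez et al. \cite{MMPP21} showed that its solutions decay in $L^2$ on certain growing regions along a sequence of times.
Recently, Segata \cite{Seg26} (see also \cite{Seg26b}) used a null structure to solve the final state problem.
He constructed small solutions that scatter without any correction and are $O(t^{-\frac{2}{3}})$ in $L^{\infty}$.
He also stated the expectation that small initial data lead to scattering, and left this as an open question.

We show that this picture of decay and scattering does not carry over to any nonzero localized initial data.
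For the KdV equation, the linear decay of small solutions is known to break down because solitons emerge (see Ifrim et al. \cite{IKT23}).
This is detected by inverse scattering, which is not available for \eqref{zk}.

Our approach resembles the method of testing by wave packets of Ifrim and Tataru \cite{IT15}, as applied by Okamoto \cite{Oka17} to the short-pulse equation.
There, the solution is paired with an approximate free solution, and the resonant part of the nonlinearity makes the same contribution on every dyadic scale.
These contributions add up to a logarithmic rotation of the phase.
We choose a superposition of packets for which they all have the same sign.
They then add up to a logarithmic growth, and this is incompatible with linear decay.

We write
\[
L := \partial_t + \partial_x \Delta, \quad V(t) := e^{-t \partial_x \Delta} .
\]
For a test function $\psi \in C^1_t H^3_z$, a solution to \eqref{zk} satisfies
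\begin{equation} \label{test}
\frac{d}{dt} \int_{\R^2} u \psi \, dz = \int_{\R^2} u L\psi \, dz + \int_{\R^2} u^2 \psi_x \, dz .
\end{equation}
If $u$ is a solution and $R>0$, then so is
\begin{equation} \label{scaling}
u^R(t,z) := R^2 u(R^3 t, Rz) .
\end{equation}
As in \cite{GH14}, the variables $x_1 := x+\sqrt{3} y$ and $x_2 := x - \sqrt{3} y$ turn $\partial_x \Delta$ into $4(\partial_{x_1}^3 + \partial_{x_2}^3)$.
Hence $V(t)$ is the convolution with a constant multiple of
\begin{equation} \label{kernel}
t^{-\frac{2}{3}} \Ai \Big( \frac{x_1}{(12t)^{1/3}} \Big) \Ai \Big( \frac{x_2}{(12t)^{1/3}} \Big) .
\end{equation}
This kernel oscillates when $x<-\sqrt{3}|y|$ and is exponentially small when $x \gg t^{\frac{1}{3}}$.
A free solution $u$ with Schwartz initial data obeys
\begin{equation} \label{lindecay}
\| u(t) \|_{L^{\infty}} \lesssim t^{-\frac{2}{3}}, \quad \| u(t) \|_{L^3} \lesssim t^{-\frac{1}{3}} .
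\end{equation}

We take the initial data from the space
\[
X := \{ f \in H^1(\R^2) \cap L^1(\R^2) : xf \in L^2(\R^2) \} .
\]
Both $\| u_0 \|_{L^1}$ and $\| x u_0 \|_{L^2}$ are invariant under \eqref{scaling}.
We say that $u$ \emph{scatters} if $\| u(t) - V(t) u_{\infty} \|_{L^2} \to 0$ as $t \to \infty$ for some $u_{\infty} \in L^2(\R^2)$.

\begin{thm} \label{thm}
Let $u$ be the solution to \eqref{zk} with $u_0 \in X \setminus \{ 0 \}$.
Assume one of the following:
\begin{enumerate}
\item[(a)] $\int_{\R^2} u_0 \, dz \ge 0$;
\item[(b)] $u$ scatters;
\item[(c)] $\| u(t) \|_{L^3} \lesssim t^{-\frac{1}{3}}$.
\end{enumerate}
Then
\[
\limsup_{t \to \infty} t^{\frac{2}{3}} \| u(t) \|_{L^{\infty}} = \infty .
\]
In fact, for all $2 \le p \le \infty$ and $K>0$,
\begin{equation} \label{main}
\limsup_{t \to \infty} t^{\frac{2}{3}(1-\frac{1}{p})} \| u(t) \|_{L^p(x>K t^{1/3})} = \infty .
\end{equation}
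\end{thm}

There is no restriction on the size of $u_0$.
By (a), the linear decay fails for $u_0 = \eps e^{-|z|^2}$ with any $\eps>0$, and for all nonzero Schwartz data of mean zero.
By (c), zero is the only solution with data in $X$ that satisfies \eqref{lindecay}.

The mechanism behind Theorem \ref{thm} is an unbounded transport of $\int u \, dz$ to the right.
In view of \eqref{test}, the nonlinear part of this transport at the distance $R$ is measured by
\[
F(R) := \frac{1}{R} \int_0^{R^3} \int_{[R,2R] \times [-R,R]} u^2 \, dz \, dt .
\]

\begin{thm} \label{thm:flux}
Let $u$ be the solution to \eqref{zk} with $u_0 \in H^1(\R^2) \cap L^1(\R^2)$.
Assume that, for some $\delta>0$,
\begin{equation} \label{spread}
\liminf_{t \to \infty} \| u(t) \|_{L^2(|y| \ge \delta t)} > 0 .
\end{equation}
Then $\limsup_{R \to \infty} F(R) = \infty$.
\end{thm}

A soliton and a localized free solution each contribute a bounded amount to $F(R)$.
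Thus Theorem \ref{thm:flux} also restricts the way in which a solution can split into solitons and radiation.

\begin{cor} \label{cor}
Let $u$ be the solution to \eqref{zk} with $u_0 \in H^1(\R^2) \cap L^1(\R^2)$.
Assume that, for large $t$,
\[
\Big\| u(t) - \sum_{j=1}^J Q_j(\cdot - z_j(t)) - V(t) u_{\infty} \Big\|_{L^2} \lesssim t^{-\frac{1}{3}} ,
\]
where $J \ge 0$, $Q_j \in L^2(\R^2)$, $z_j \in C^1$, $\dot{z}_j(t) \to (c_j,0)$ with $c_j>0$, and $u_{\infty}$ belongs to $X$ or to $L^2 \cap \dot{H}^{-1}$.
Then $u_{\infty}=0$.
\end{cor}

We point out what these results do not cover.
They answer the question in \cite{Seg26} in the negative when scattering is accompanied by the linear decay, as it is in that paper.
They do not exclude convergence in $L^2$ to a free solution with no decay and no rate.
We also obtain no rate of divergence in \eqref{main}.

We now describe the proof.
If \eqref{main} fails, the rescaled solutions $u^R$ are bounded in $L^2_{\rm loc}$ up to $t=0$.
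We average $u^R$ and $(u^R)^2$ over $\log R$ and pass to the limit.
This gives a function $U$ and a self-similar measure $\nu \ge U^2$ that satisfy a linear equation.
We test it with $\psi$ such that $\psi_x$ approximates
\begin{equation} \label{g}
g(t,z) := t^{-\frac{1}{3}} \Ai \Big( \frac{x_1}{(48t)^{1/3}} \Big)^2 \Ai \Big( \frac{x_2}{(48t)^{1/3}} \Big)^2 .
\end{equation}
The function $g$ is a nonnegative free solution, and the measure $g \, d\nu$ is scale invariant.
So $n$ dyadic scales contribute $n$ times the same amount, whereas all the other terms turn out to be $o(n)$.
This forces $\nu$ to live on the $x$-axis, which contradicts each of (a), (b), and (c).

Several ingredients are borrowed.
The sign of the last term in \eqref{test} was exploited by Mu\~noz and Ponce \cite{MP19} for the KdV equation and in \cite{MMPP21} for \eqref{zk}.
Lemma \ref{lem:flux} is an instance of the test function method of Mitidieri and Pohozaev \cite{MP01}.
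Positive free solutions are familiar test functions for critical wave equations (see \cite{YZ06}).
The Fourier representation of $\Ai^2$ is classical (see \cite{VS04}).

The plan of the paper is the following.
In \S \ref{S:energy}, we derive scale invariant local bounds from the linear decay.
In \S \ref{S:limit}, we construct $U$ and $\nu$.
In \S \ref{S:packet}, we determine them by testing against wave packets.
In \S \ref{S:proof}, we complete the proofs.
Appendix \ref{appendix} compares our results with the solutions constructed in \cite{Seg26}.

We end this section with some notation.
We write $A \lesssim B$ for $A \le CB$, and we set $s_+ := \max(s,0)$ and $\lr{y} := (1+y^2)^{\frac{1}{2}}$.
We fix an even function $\sigma \in C_0^{\infty}(\R)$ that is nonincreasing on $\R_+$, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$.
We put $\kappa := (1-\sigma) \bm{1}_{\R_+}$.
For $r>0$, let
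\[
D_r(t,z) := (r^3 t, rz), \quad B_r := [0,r^3] \times [-r,r]^2 .
\]
Finally, $\Gamma := \{ (t,x,y) \in \R^3 : t=y=0 \}$ and $m := \int_{\R^2} u_0 \, dz$.

\section{Energy estimates} \label{S:energy}

The aim of this section is the bound
\begin{equation} \label{bound}
\sup_{R>0} \frac{1}{R} \int_{B_R} u^2 \, dz \, dt < \infty .
\end{equation}
Note that $\int_{B_r} (u^R)^2 = R^{-1} \int_{B_{rR}} u^2$.
We first show that the solution near the origin is controlled by the solution to the right of it.

\begin{lem} \label{lem:flux}
Let $q(y)$ be $e^{-\lr{y}}$ or $(1-y^2)_+^4$.
Let $v$ be a solution with $v(0) \in L^1(\R^2)$, and set
\[
I(a,b) := \int_0^1 \int_{a \le x \le b} (1-t)^2 q(y) v^2 \, dz \, dt .
\]
Then, for $\Lambda \ge 1$,
\[
I(-1,\Lambda) \le C_{\Lambda} (1+ \| v(0) \|_{L^1}) + C \Lambda^6 I(\Lambda, \Lambda+1) ,
\]
where $C$ is an absolute constant and $C_{\Lambda}$ depends only on $\Lambda$.
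\end{lem}

\begin{proof}
Let $h(x) := (x+2)_+^6 (1-\kappa(x-\Lambda+1))$ and $\psi := (1-t)^2 h(x) q(y)$.
Define
\[
w(x) := 6 (x+2)_+^5 \bm{1}_{(-\infty,\Lambda]}(x) + \bm{1}_{(\Lambda,\Lambda+1]}(x), \quad
\varpi := (1-t)^2 w(x) q(y) .
\]
Then $w \ge 1$ on $[-1,\Lambda]$ and $w \le h' + C \Lambda^6 \bm{1}_{(\Lambda,\Lambda+1]}$.
We have
\[
L\psi = -2(1-t) hq + (1-t)^2 (h''' q + h' q'') .
\]
Since $h^2 + (h')^2 + (h''')^2 \le C_{\Lambda} w$ and $\int_{q>0} (q + (q'')^2/q) \, dy < \infty$, it follows that
\[
\int_0^1 \! \int |v L\psi| \le \frac{1}{2} \int_0^1 \! \int v^2 \varpi + \frac{1}{2} \int_0^1 \! \int_{\varpi>0} \frac{(L\psi)^2}{\varpi}
\le \frac{1}{2} \int_0^1 \! \int v^2 \varpi + C_{\Lambda} .
\]
We integrate \eqref{test} over $[0,1]$ and use $\psi(1)=0$ to get
\[
\int_0^1 \! \int v^2 \varpi \le C_{\Lambda} \| v(0) \|_{L^1} + \int_0^1 \! \int |v L\psi| + C \Lambda^6 I(\Lambda,\Lambda+1) .
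\]
The two inequalities give the claim.
\end{proof}

Next, we recall Kato's identity \cite{Kat83}, which was used with oblique weights for \eqref{zk} in \cite{CMPS16}.
If $\phi$ is bounded together with its derivatives, a solution $v$ satisfies
\begin{equation} \label{kato}
\begin{aligned}
\frac{d}{dt} \int v^2 \phi
= {} & \int v^2 L\phi - \int \big\{ (3v_x^2+v_y^2) \phi_x + 2 v_x v_y \phi_y \big\} + \frac{4}{3} \int v^3 \phi_x .
\end{aligned}
\end{equation}
This follows from integration by parts for smooth solutions, and by approximation in general.

\begin{lem} \label{lem:speed}
For every solution $u$ and every $c>0$,
\[
\limsup_{t \to \infty} \| u(t) \|_{L^2(|z| \ge ct)}^2 \lesssim \frac{1}{c} ,
\]
where the implicit constant depends only on $\| u_0 \|_{H^1}$.
\end{lem}

\begin{proof}
Take $\phi = \kappa(2|z|/(cT))$ with $cT \ge 1$.
As $u$ is bounded in $H^1$, the right hand side of \eqref{kato} is $O((cT)^{-1})$.
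We integrate over $[0,T]$ and let $T \to \infty$.
\end{proof}

The next proposition is the only place where the decay is used.

\begin{prop} \label{prop:bound}
Let $u$ be a solution with $u_0 \in X$.
Assume that there is $K \ge 1$ such that
\begin{equation} \label{decay}
\big\| (u(t) - K t^{-\frac{2}{3}})_+ \big\|_{L^2(x>Kt^{1/3})} \le K t^{-\frac{1}{3}} \quad \text{for all } t>0 .
\end{equation}
Then \eqref{bound} holds, and there is $\Lambda \ge 1$ such that
\begin{equation} \label{right}
\sup_{R>0} \sup_{0 \le t \le \frac{1}{2}} \int_{[\Lambda,\Lambda+1] \times [-1,1]} u^R(t,z)^2 \, dz < \infty .
\end{equation}
\end{prop}

\begin{proof}
Let $v := u^R$, which also satisfies \eqref{decay}, and let $q(y) := e^{-\lr{y}}$.
Set $K_1 := C_1 K^2$, where $C_1$ is a large absolute constant, and let $\Lambda \ge K_1+2$.
Define
\[
\Theta(s) := \frac{e^s}{1+e^{s-\Lambda}}, \quad \Phi(x,y) := \kappa(x) \Theta(x-\lr{y}) .
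\]
We have $|\Theta''|, |\Theta'''| \le \Theta' \le \Theta \le \min(e^s, e^{\Lambda})$.
Moreover, $(\kappa'')^2 \lesssim \kappa'$, because $\kappa'$ is nonnegative and has a bounded second derivative.
From $\Phi_x = \kappa' \Theta + \kappa \Theta'$ and $|\nabla \Phi_x| \lesssim |\kappa''| \Theta + \Phi_x$, we obtain
\begin{equation} \label{Phi}
|\Phi_y| \le \Phi_x, \quad
|\partial_x \Delta \Phi| + \big| \nabla \sqrt{\Phi_x} \big|^2 \lesssim \Phi_x + q(y) \bm{1}_{[1,2]}(x) .
\end{equation}
Here and below, the implicit constants and $C$ are independent of $K$, $C_1$, $\Lambda$, and $R$.

For $0<t \le 1$, we set
\[
\phi(t,z) := \Phi(x-K_1 t^{\frac{1}{3}}, y), \quad f := v \sqrt{\phi_x}, \quad
\mathcal{E}(t) := \int_{-1 \le x \le \Lambda} q v^2 \, dz .
\]
By \eqref{kato}, \eqref{Phi}, and $3a^2+b^2-2|ab| \ge \frac{1}{2}(a^2+b^2)$,
\[
\frac{d}{dt} \int v^2 \phi
\le \Big( C - \frac{K_1}{3} t^{-\frac{2}{3}} \Big) \| f \|_{L^2}^2 - \frac{1}{2} \int |\nabla v|^2 \phi_x + C \mathcal{E}(t) + \frac{4}{3} \int v^3 \phi_x .
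\]
From \eqref{Phi} we also have $\| \nabla f \|_{L^2}^2 \lesssim \int |\nabla v|^2 \phi_x + \| f \|_{L^2}^2 + \mathcal{E}(t)$.
The weight $\phi$ is supported in $\{ x > K t^{\frac{1}{3}} \}$.
Therefore \eqref{decay} and $\| f \|_{L^4}^2 \lesssim \| f \|_{L^2} \| \nabla f \|_{L^2}$ give
\begin{align*}
\frac{4}{3} \int v^3 \phi_x
& \le \frac{4}{3} K t^{-\frac{2}{3}} \| f \|_{L^2}^2 + \frac{4}{3} K t^{-\frac{1}{3}} \| f \|_{L^4}^2 \\
& \le \frac{1}{2} \int |\nabla v|^2 \phi_x + C K^2 t^{-\frac{2}{3}} \| f \|_{L^2}^2 + C \mathcal{E}(t) .
\end{align*}
If $C_1$ is large, we conclude that $\frac{d}{dt} \int v^2 \phi \le C \mathcal{E}(t)$.

At $t=0$ we have $\int v^2 \phi \le e^{\Lambda} \| x v(0) \|_{L^2}^2 = e^{\Lambda} \| x u_0 \|_{L^2}^2$.
For $x \ge \Lambda$ and $0 \le t \le 1$ we have $\phi \ge \frac{1}{2} e^{\Lambda-K_1} q$.
As $(1-t)^2$ is decreasing, we get
\begin{equation} \label{gain}
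(1-t)^2 \int_{\Lambda \le x \le \Lambda+1} q v(t)^2 \, dz
\le 2 e^{K_1} \big( \| x u_0 \|_{L^2}^2 + C e^{-\Lambda} I(-1,\Lambda) \big) .
\end{equation}
We insert this into Lemma \ref{lem:flux} and fix $\Lambda$ so large that $\Lambda^6 e^{K_1-\Lambda}$ is small.
Since $I(-1,\Lambda)$ is finite and $\| v(0) \|_{L^1} = \| u_0 \|_{L^1}$, we find that $I(-1,\Lambda)$ is bounded uniformly in $R$.
Now \eqref{bound} follows from $\int_{B_{1/2}} v^2 \lesssim I(-1,\Lambda)$, and \eqref{right} follows from \eqref{gain}.
\end{proof}

\section{Scaling limits} \label{S:limit}

In this section and the next, $u$ is a solution with $u_0 \in H^1(\R^2) \cap L^1(\R^2)$ that satisfies \eqref{bound}.
We extend $u$ by zero to $t<0$ and define
\[
U_N := \frac{1}{N} \int_1^{e^N} u^R \, \frac{dR}{R}, \quad
\nu_N := \Big( \frac{1}{N} \int_1^{e^N} (u^R)^2 \, \frac{dR}{R} \Big) dz \, dt .
\]
Then $U_N^2 \, dz \, dt \le \nu_N$, and $\nu_N(B_r) \lesssim r$ by \eqref{bound}.
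Hence, along a sequence $N \to \infty$ that we now fix, $U_N$ converges weakly in $L^2_{\rm loc}(\R^3)$ to a function $U$, and $\nu_N$ converges vaguely to a Radon measure $\nu$ on $\R^3$.
Both limits are supported in $\{ t \ge 0 \}$.
The measure $\nu$ may charge the plane $t=0$.

\begin{lem} \label{lem:limit}
We have $U^2 \, dz \, dt \le \nu$, and $\nu(D_r E) = r \nu(E)$ for all Borel sets $E$ and all $r>0$.
Moreover, for $\psi \in C_0^{\infty}(\R^3)$,
\begin{equation} \label{weak}
m \psi(0) + \int_{\R^3} U L\psi \, dz \, dt + \int_{\R^3} \psi_x \, d\nu = 0 .
\end{equation}
\end{lem}

\begin{proof}
The first claim is the weak lower semicontinuity of the $L^2$ norm.
For continuous $f$ with compact support, we have
\[
\int (f \circ D_r) (u^{rR})^2 = \frac{1}{r} \int f \, (u^R)^2 ,
\]
and this is bounded in $R$ by \eqref{bound}.
Thus $\int f \circ D_r \, d\nu_N = \frac{1}{r} \int f \, d\nu_N + O(N^{-1})$, which proves the second claim.
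Finally, \eqref{test} gives
\[
\int_{\R^2} u_0(z) \psi \Big( 0, \frac{z}{R} \Big) dz + \int_{\R^3} u^R L\psi + \int_{\R^3} (u^R)^2 \psi_x = 0 .
\]
The first term tends to $m\psi(0)$ as $R \to \infty$.
Averaging in $R$, we obtain \eqref{weak}.
\end{proof}

The $L^2$ norm of $u$ travels at a finite speed, so it leaves a trace in $\nu$.

\begin{lem} \label{lem:lower}
If \eqref{spread} holds for some $\delta \ge 0$, then $\nu(\{ |y| \ge \delta \})>0$.
In particular, $\nu \neq 0$ if $u_0 \neq 0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:speed}, there are $c, c_0>0$ such that $\int_{|y| \ge \delta t, \, |z| \le ct} u(t)^2 \, dz \ge c_0$ for large $t$.
Let $E := [0,1] \times \{ |y| \ge \delta, \ |z| \le 2c \}$.
For large $R$,
\[
\int_E (u^R)^2 = \frac{1}{R} \int_{D_R E} u^2
\ge \frac{1}{R} \int_R^{2R} \int_{|y| \ge \delta t, \, |z| \le ct} u^2 \, dz \, dt \ge c_0 .
\]
As $E$ is compact, $\nu(E) \ge \limsup \nu_N(E) \ge c_0$.
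The last claim is the case $\delta=0$, by the conservation of the $L^2$ norm.
\end{proof}

By homogeneity, the restriction of $\nu$ to the line $\Gamma$ has the form
\begin{equation} \label{axis}
\nu|_{\Gamma} = (\alpha_- \bm{1}_{\R_-}(x) + \alpha_+ \bm{1}_{\R_+}(x)) \, dx, \quad \alpha_{\pm} \ge 0 .
\end{equation}
We set $\mu := \nu - \nu|_{\Gamma}$ and $m_{\ast} := m + \alpha_- - \alpha_+$.
Then $\mu(\Gamma)=0$, $U^2 \, dz \, dt \le \mu$, and
\begin{gather}
\int r f(r^3 t, rz) \, d\mu = \int f \, d\mu \quad (f \ge 0, \ r>0), \label{hom} \\
m_{\ast} \psi(0) + \int U L\psi \, dz \, dt + \int \psi_x \, d\mu = 0 \quad (\psi \in C_0^{\infty}(\R^3)) . \label{weak2}
\end{gather}

\section{Wave packets} \label{S:packet}

Let $\zeta = (\xi,\eta)$ be the frequency variable.
For $a \in L^1(\R^2)$, we define the free solution
\[
\Psi[a](t,z) := \int_{\R^2} e^{i(z \cdot \zeta + t \xi |\zeta|^2)} a(\zeta) \, d\zeta .
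\]
In the variables $\rho_1 := \frac{1}{2}(\xi + \frac{\eta}{\sqrt{3}})$ and $\rho_2 := \frac{1}{2}(\xi - \frac{\eta}{\sqrt{3}})$, we have
\[
z \cdot \zeta + t \xi |\zeta|^2 = \sum_{k=1}^2 (x_k \rho_k + 4t \rho_k^3), \quad
|\zeta|^2 = 4(\rho_1^2 - \rho_1 \rho_2 + \rho_2^2) .
\]

We use the following form of the stationary phase estimate (see \cite[Chapter VIII]{Ste93}).
If $a \in C_0^{\infty}(\R^2)$ and the Hessian of a smooth real function $p$ is nondegenerate on $\supp a$, then $\int e^{i(w \cdot \zeta + T p(\zeta))} a \, d\zeta = O(|T|^{-1})$ uniformly in $w \in \R^2$.
The constant depends only on the support, a lower bound for the Hessian determinant, and finitely many derivatives of $p$ and $a$.
For $|w| \gg 1+|T|$, integration by parts gives the bound $O(|w|^{-2})$.

The Hessian determinant of $\xi |\zeta|^2$ is $48 \rho_1 \rho_2$.
Hence $\Psi[a]$ vanishes at infinity in $\R^3$ for $a \in C_0^{\infty}(\{ \rho_1 \rho_2 \neq 0 \})$.
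By density,
\begin{equation} \label{RL}
\lim_{|(t,z)| \to \infty} \Psi[a](t,z) = 0 \quad \text{uniformly for $a$ in compact subsets of $L^1(\R^2)$} .
\end{equation}

For $n \in \mathbb{N}$ and $\lambda \ge 0$, let
\[
P_n(\zeta) := (1-\sigma(|\zeta|)) e^{-4^{-n} |\zeta|^2}, \quad
\beta_{\lambda}(\zeta) := (\sigma(|\zeta|) - \sigma(2|\zeta|)) e^{-\lambda |\zeta|^2} .
\]
The function $\beta_{\lambda}$ is supported in $\{ \frac{1}{2} \le |\zeta| \le 2 \}$, and $\| \beta_{\lambda} \|_{C^k} \lesssim_k e^{-\lambda/8}$.
If $a$ is homogeneous of degree $d$ and integrable on the unit circle, then $\Psi[aP_n]$ is a sum of rescaled packets:
\begin{equation} \label{sum}
\Psi[a P_n](t,z) = \sum_{j=1}^{\infty} 2^{(d+2)j} \, \Psi[a \beta_{4^{j-n}}](8^j t, 2^j z) .
\end{equation}

The identity \eqref{weak2} involves $\mu$ only through $\psi_x$, so it gives no control at frequencies close to the line $\xi=0$.
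However, packets with these frequencies travel almost along the $x$-axis, and we can estimate them directly.

\begin{lem} \label{lem:null}
Let $0<\theta \le \frac{1}{10}$ and
\[
a(\zeta) = \frac{1}{|\eta|} f \Big( \frac{\xi}{\theta |\eta|} \Big) ,
\]
where $f$ is smooth, is supported in $[-2,2]$, and has all its $C^k$ norms bounded uniformly in $\theta$.
Then
\[
\int |\Psi[a P_n]| \, d\mu \lesssim n \, \omega(\theta)
\]
uniformly in $n$ and $\theta$, where $\omega(\theta) \to 0$ as $\theta \to 0$.
\end{lem}

\begin{proof}
The substitution $\xi = \theta \xi'$ gives
\[
\Psi[a \beta_{\lambda}](t,z) = \theta \int_{\R^2} e^{i(\theta x \xi' + y \eta + \theta t p(\xi',\eta))} \frac{1}{|\eta|} f \Big( \frac{\xi'}{|\eta|} \Big) \beta_{\lambda}(\theta \xi', \eta) \, d\xi' d\eta ,
\]
where $p := \xi' \eta^2 + \theta^2 \xi'^3$.
The amplitude is supported in $\{ |\xi'| \le 2|\eta|, \ \frac{1}{3} \le |\eta| \le 2 \}$, and its $C^k$ norms are $O(e^{-\lambda/8})$.
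On this set, the Hessian determinant of $p$ is $12 \theta^2 \xi'^2 - 4\eta^2 \le -3 \eta^2$.
The stationary and nonstationary phase bounds thus yield, with $\ell := \theta^{-1}$,
\[
|\Psi[a \beta_{\lambda}](t,z)| \lesssim e^{-\lambda/8} W_{\ell}(t,z), \quad
W_{\ell}(t,z) := \frac{\ell+t}{(\ell+t+|x|+\ell|y|)^2} \quad (t \ge 0) .
\]
By \eqref{sum} with $d=-1$ and by \eqref{hom}, the desired bound holds with $\omega(\theta) := \int W_{\ell} \, d\mu$.
It remains to prove that this tends to zero.

Let $S := \{ t \ge 0, \ \max(t,|x|,|y|)=1 \}$.
By \eqref{hom}, there is a finite measure $\mu_S$ on $S$ with $\mu_S(S \cap \Gamma)=0$ such that
\[
\int W_{\ell} \, d\mu = \int_S H_{\ell} \, d\mu_S, \quad H_{\ell}(t,z) := \int_0^{\infty} W_{\ell}(r^3 t, rz) \, dr .
\]
Indeed, one takes $\mu_S(E) := \mu(\bigcup_{0<r \le 1} D_r E)$.
If $t>0$, then
\[
H_{\ell}(t,z) \le \int_0^{\infty} \frac{dr}{\ell + r^3 t} \lesssim \ell^{-\frac{2}{3}} t^{-\frac{1}{3}} .
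\]
If $t=0$ and $y \neq 0$, then $H_{\ell}(0,z) \le (\ell |y|)^{-1}$.
Hence $H_{\ell} \to 0$ on $S \setminus \Gamma$ as $\ell \to \infty$.
Moreover, $H_{\ell}$ is uniformly bounded on $S$.
For $t=1$ this was just shown, and for $\max(|x|,|y|)=1$ we have
\[
H_{\ell}(t,z) \le \int_0^{\infty} \Big( \frac{\ell}{(\ell+r)^2} + \frac{rt}{(1+r^2 t)^2} \Big) dr \le \frac{3}{2} .
\]
The dominated convergence theorem finishes the proof.
\end{proof}

For the remaining frequencies, we need a variant of the local smoothing estimate of Kenig et al. \cite{KPV91} that allows singularities on the lines $\rho_1 \rho_2=0$.

\begin{lem} \label{lem:smooth}
If $|a(\zeta)| \le |\zeta| |\rho_1 \rho_2|^{-\frac{1}{2}} P_n(\zeta)$, then
\[
\| \Psi[a] \|_{L^2(\R \times [-2,2]^2)} \lesssim n .
\]
\end{lem}

\begin{proof}
By symmetry, we may assume that $a$ is supported in $\{ |\rho_1| \le |\rho_2| \}$.
Then $3\rho_2^2 \le |\zeta|^2 \le 12 \rho_2^2$ and $|\rho_2| \ge \frac{1}{4}$ on $\supp a$.
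We write
\[
\Psi[a] = C \int_{\R} e^{i(x_1 \rho_1 + 4t \rho_1^3)} Z(t,x_2,\rho_1) \, d\rho_1, \quad
Z := \int_{\R} e^{i(x_2 \rho_2 + 4t \rho_2^3)} a \, d\rho_2 .
\]
The substitution $\tau = 4\rho_2^3$ and Plancherel's theorem in $t$ give
\[
\| Z(\cdot,x_2,\rho_1) \|_{L^2_t}^2 = C \int_{\R} \frac{|a|^2}{\rho_2^2} \, d\rho_2
\lesssim \frac{e^{-4^{-n} \rho_1^2}}{|\rho_1|} \int_{1/4}^{\infty} e^{-4^{-n} \rho^2} \frac{d\rho}{\rho}
\lesssim n \frac{e^{-4^{-n} \rho_1^2}}{|\rho_1|} .
\]
By Minkowski's inequality, the part $|\rho_1| \le 1$ of $\Psi[a]$ is $O(n^{\frac{1}{2}})$ in $L^{\infty}_z L^2_t$.
By Plancherel's theorem in $x_1$, the part $|\rho_1|>1$ is $O(n)$ in $L^{\infty}_{x_2} L^2_{t,x_1}$.
\end{proof}

We now test \eqref{weak2}.
Set $\chi(t,z) := \sigma(t) \sigma(x) \sigma(y)$.

\begin{prop} \label{prop:test}
Let $b$ be homogeneous of degree $-2$ with $|b(\zeta)| \lesssim |\zeta|^{-1} |\rho_1 \rho_2|^{-\frac{1}{2}}$, and let $\psi_n := \Psi[b P_n]$.
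Then
\[
m_{\ast} \psi_n(0) + \int \chi \, \partial_x \psi_n \, d\mu = o(n) \quad \text{as } n \to \infty .
\]
\end{prop}

\begin{proof}
The function $\psi_n$ is smooth and $L\psi_n=0$.
Hence $L(\chi \psi_n) = \sum_{|\gamma| \le 2} \chi_{\gamma} \partial_z^{\gamma} \psi_n$, where the functions $\chi_{\gamma}$ are smooth and supported in $[-2,2]^3$.
By \eqref{weak2},
\begin{equation} \label{err}
m_{\ast} \psi_n(0) + \int \chi \, \partial_x \psi_n \, d\mu
= - \int \chi_x \psi_n \, d\mu - \sum_{|\gamma| \le 2} \int \chi_{\gamma} U \, \partial_z^{\gamma} \psi_n \, dz \, dt .
\end{equation}

We use \eqref{sum} with $d=-2$.
The terms with $j>n$ add up to $O(1)$, and each of the others is $O(1)$.
So $\psi_n/n$ is uniformly bounded.
The family $\{ b \beta_{\lambda} : 0 \le \lambda \le 1 \}$ is compact in $L^1(\R^2)$.
By \eqref{RL}, for $(t,z) \neq 0$,
\[
\sup_{0 \le \lambda \le 1} |\Psi[b \beta_{\lambda}](8^j t, 2^j z)| \to 0 \quad \text{as } j \to \infty ,
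\]
and therefore $\psi_n(t,z)/n \to 0$.
By dominated convergence, the first integral on the right hand side of \eqref{err} is $o(n)$, and $\psi_n/n \to 0$ in the sense of distributions.

By Lemma \ref{lem:smooth}, $\partial_z^{\gamma} \psi_n/n$ is bounded in $L^2([-2,2]^3)$ for $|\gamma| \le 2$.
Consequently, it converges weakly to zero in this space.
Since $\chi_{\gamma} U \in L^2$, the other integrals in \eqref{err} are also $o(n)$.
\end{proof}

The last ingredient is the Fourier representation of the function $g$ in \eqref{g}.
Let
\[
A(\zeta) := |\rho_1 \rho_2|^{-\frac{1}{2}} e^{\frac{i\pi}{4}(\sgn \rho_1 + \sgn \rho_2)}, \quad
G_n := \Psi \big[ A \, e^{-4^{-n}|\zeta|^2} \big] .
\]

\begin{lem} \label{lem:positive}
We have $G_n \ge 0$ on $\{ t \ge 0 \}$.
There is $c_{\ast}>0$ such that $G_n \to c_{\ast} g$ pointwise on $\{ t>0 \}$.
\end{lem}

\begin{proof}
For $\eps>0$, let $\Ai_{\eps}(s) := \frac{1}{2\pi} \int_{\R} e^{i(s\rho + \rho^3/3) - \eps \rho^2} d\rho$.
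This is a Gaussian mollification of $\Ai$, so it converges to $\Ai$ boundedly and pointwise as $\eps \to 0$.
In the double integral for $\Ai_{\eps}^2$, we write the two frequencies as $\frac{\rho}{2} \pm \tau$.
The sum of their cubes is $\frac{\rho^3}{4} + 3 \rho \tau^2$, so the integral in $\tau$ is Gaussian, and
\[
\Ai_{\eps}(s)^2 = \frac{1}{4\pi^{3/2}} \int_{\R} e^{i(s\rho + \rho^3/12) - \eps \rho^2/2} (2\eps - i\rho)^{-\frac{1}{2}} \, d\rho .
\]
We let $\eps \to 0$ and rescale.
For $t>0$ this gives, in the sense of tempered distributions,
\[
(48t)^{-\frac{1}{6}} \Ai \Big( \frac{s}{(48t)^{1/3}} \Big)^2
= \frac{1}{4\pi^{3/2}} \int_{\R} e^{i(s\rho + 4t\rho^3)} |\rho|^{-\frac{1}{2}} e^{\frac{i\pi}{4} \sgn \rho} \, d\rho .
\]
Taking the tensor product, we see that $G_n(t)$ is the convolution of $c_{\ast} g(t)$ with a Gaussian approximate identity, for some $c_{\ast}>0$.
As $g(t)$ is nonnegative, bounded, and continuous, both claims follow for $t>0$.
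The inequality at $t=0$ follows from the continuity of $G_n$.
\end{proof}

We can now identify the scaling limit.

\begin{prop} \label{prop:rigid}
The measure $\nu$ is supported on $\Gamma$, and $\alpha_+ - \alpha_- = m$.
\end{prop}

\begin{proof}
We have to show that $m_{\ast}=0$ and $\mu=0$.
Let $0<\theta \le \frac{1}{10}$, and write $s := \xi/(\theta |\eta|)$.

First, we apply Proposition \ref{prop:test} to $b := \theta^{-1} \eta^{-2} \sigma(s)$.
The integral of $b$ over the unit circle equals $2 \int_{\R} b(\xi,1) \, d\xi = 2 \int_{\R} \sigma$.
Thus, in polar coordinates,
\[
\lim_{n \to \infty} \frac{\psi_n(0)}{n} = \lim_{n \to \infty} \frac{1}{n} \int_{\R^2} b P_n \, d\zeta = 2 \log 2 \int_{\R} \sigma ,
\]
which is positive and independent of $\theta$.
On the other hand, $i\xi b = i |\eta|^{-1} s \sigma(s)$, so that Lemma \ref{lem:null} applies to $\partial_x \psi_n$.
We get $|m_{\ast}| \lesssim \omega(\theta)$.
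Letting $\theta \to 0$, we obtain $m_{\ast}=0$.

Next, we take $b := A (1-\sigma(s))/(i\xi)$ and decompose
\[
G_n = \Psi \big[ A \sigma(|\zeta|) e^{-4^{-n}|\zeta|^2} \big] + \Psi[A \sigma(s) P_n] + \partial_x \Psi[b P_n] .
\]
The first term is bounded uniformly in $n$, because $A$ is locally integrable.
On the support of $\sigma(s)$ we have $\rho_1 \rho_2<0$ and
\[
A \sigma(s) = \frac{\sqrt{12}}{|\eta|} (1-3\theta^2 s^2)^{-\frac{1}{2}} \sigma(s) .
\]
Hence Lemma \ref{lem:null} applies to the second term.
Since $|\xi| \ge \theta |\eta|$ on the support of $b$, Proposition \ref{prop:test} applies to the third term for each fixed $\theta$.
Using $m_{\ast}=0$, we find $\limsup_{n \to \infty} \frac{1}{n} \int \chi G_n \, d\mu \lesssim \omega(\theta)$.
The left hand side does not depend on $\theta$, so
\begin{equation} \label{small}
\int \chi G_n \, d\mu = o(n) .
\end{equation}

Let $0<\tau \le 1$ and $E := (\frac{\tau}{8}, \tau] \times [-1,1]^2$.
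The sets $D_{2^{-j}} E$, $j \ge 0$, are disjoint, and $\chi=1$ on them.
Since $A$ is homogeneous of degree $-1$, we have $G_n(t,z) = 2^j G_{n-j}(8^j t, 2^j z)$.
By $G_n \ge 0$ and \eqref{hom},
\[
\int \chi G_n \, d\mu \ge \sum_{j=0}^{n-1} \int_{D_{2^{-j}} E} G_n \, d\mu = \sum_{k=1}^n \int_E G_k \, d\mu .
\]
Lemma \ref{lem:positive} and Fatou's lemma give $\liminf_{k \to \infty} \int_E G_k \, d\mu \ge c_{\ast} \int_E g \, d\mu$.
Comparing with \eqref{small}, we conclude that $\int_E g \, d\mu=0$.
As $\tau$ is arbitrary and $g \, d\mu$ is scale invariant,
\[
\int_{t>0} g \, U^2 \, dz \, dt \le \int_{t>0} g \, d\mu = 0 .
\]
The zeros of $\Ai$ are isolated, so $g>0$ almost everywhere on $\{ t>0 \}$.
Therefore $U=0$.

Now \eqref{weak2} reduces to $\partial_x \mu=0$.
Hence $\mu = dx \otimes \mu_0$ for a Radon measure $\mu_0$ in the variables $(t,y)$, and $\mu_0(\{ 0 \})=0$ because $\mu(\Gamma)=0$.
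By \eqref{hom},
\[
\mu(B_1) = \frac{\mu(B_r)}{r} = 2 \mu_0([0,r^3] \times [-r,r]) \to 0 \quad \text{as } r \to 0 .
\]
Thus $\mu(B_r)=0$ for every $r$, that is, $\mu=0$.
\end{proof}

\section{Proof of Theorems \ref{thm} and \ref{thm:flux}} \label{S:proof}

We first check that nonzero free solutions spread in the $y$ direction.

\begin{lem} \label{lem:free}
If $u_{\infty} \in L^2(\R^2) \setminus \{ 0 \}$, then $V(t) u_{\infty}$ satisfies \eqref{spread} for some $\delta>0$.
\end{lem}

\begin{proof}
Choose $w$ with $\wh{w} \in C_0^{\infty}(\{ \xi \eta \neq 0 \})$ and $\| w - u_{\infty} \|_{L^2} \le \frac{1}{3} \| u_{\infty} \|_{L^2}$.
Let $\delta$ be the minimum of $|\xi \eta|$ on $\supp \wh{w}$.
For $|y| \le \delta t$, integration by parts gives $\int_{\R} e^{i(y\eta + t\xi \eta^2)} \wh{w} \, d\eta = O(t^{-1})$.
By Plancherel's theorem in $x$, we have $\| V(t) w \|_{L^2(|y| \le \delta t)} \lesssim t^{-\frac{1}{2}}$.
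Hence the limit inferior in \eqref{spread} is at least $\frac{1}{3} \| u_{\infty} \|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that \eqref{main} fails for some $p$ and $K$.
After increasing $K$, there is $T>0$ such that
\[
\| u(t) \|_{L^p(x>Kt^{1/3})} \le K t^{-\frac{2}{3}(1-\frac{1}{p})} \quad \text{for } t \ge T, \qquad
K \ge \max(1, T^{\frac{1}{3}} \| u_0 \|_{L^2}) .
\]
This implies \eqref{decay}.
For $t \le T$, we use the conservation of the $L^2$ norm.
For $t \ge T$, the case $p=\infty$ is immediate, and for $p<\infty$ we use $(u-\lambda)_+^2 \le \lambda^{2-p} |u|^p$ with $\lambda = K t^{-\frac{2}{3}}$.
By Proposition \ref{prop:bound}, the bounds \eqref{bound} and \eqref{right} hold.
By Proposition \ref{prop:rigid}, $\nu$ is the measure \eqref{axis} on $\Gamma$, and $\alpha_+ - \alpha_- = m$.

Assume (a).
For $0<\tau<\frac{1}{2}$, consider the open set $O := (-\tau,\tau) \times (\Lambda,\Lambda+1) \times (-1,1)$.
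By \eqref{right},
\[
\alpha_+ = \nu(O) \le \liminf \nu_N(O) \lesssim \tau .
\]
Thus $\alpha_+=0$ and $0 \le \alpha_- = -m \le 0$.
This means that $\nu=0$, which contradicts Lemma \ref{lem:lower}.

In the other two cases, it suffices to prove \eqref{spread} for some $\delta>0$, because Lemma \ref{lem:lower} then contradicts $\supp \nu \subset \Gamma$.
If (b) holds, then $\| u_{\infty} \|_{L^2} = \| u_0 \|_{L^2} \neq 0$, and we apply Lemma \ref{lem:free}.
If (c) holds, we use Lemma \ref{lem:speed} to choose $c$ such that $\| u(t) \|_{L^2(|z| \ge ct)}^2 \le \frac{1}{2} \| u_0 \|_{L^2}^2$ for large $t$.
By H\"older's inequality,
\[
\int_{|x| \le ct, \, |y| \le \delta t} u(t)^2 \, dz \le (4 c \delta t^2)^{\frac{1}{3}} \| u(t) \|_{L^3}^2 \lesssim (c\delta)^{\frac{1}{3}} .
\]
So \eqref{spread} holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Suppose that $\limsup_{R \to \infty} F(R)<\infty$.
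As $F(R) \le R^2 \| u_0 \|_{L^2}^2$, the function $F$ is bounded on $\R_+$.
We apply Lemma \ref{lem:flux} to $v=u^R$ with $\Lambda=1$ and $q=(1-y^2)_+^4$.
Since $I(1,2) \le F(R)$ and $\int_{B_{1/2}} v^2 \lesssim I(-1,1)$, we obtain \eqref{bound}.
Now Proposition \ref{prop:rigid} contradicts Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $u_{\infty} \neq 0$.
The second component of $z_j(t)$ is $o(t)$, so the terms $Q_j(\cdot - z_j(t))$ tend to zero in $L^2(|y| \ge \delta t)$.
By Lemma \ref{lem:free}, $u$ satisfies \eqref{spread} for some $\delta>0$.
We show that $F(R)$ is bounded for $R \ge 1$, which contradicts Theorem \ref{thm:flux}.

A bounded time interval contributes $O(R^{-1})$ to $F(R)$, so we only consider large $t$.
There the first component of $\dot{z}_j$ is at least $c_j/2$.
By Fubini's theorem, the $j$-th traveling wave contributes at most $2 c_j^{-1} \| Q_j \|_{L^2}^2$.
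The remainder contributes $O(R^{-1} \int_0^{R^3} t^{-\frac{2}{3}} dt) = O(1)$.

It remains to treat $V(t) u_{\infty}$.
If $u_{\infty} \in \dot{H}^{-1}$, the substitution $\xi \mapsto \xi |\zeta|^2$ and Plancherel's theorem in $(t,y)$ give, for every $x$,
\[
\int_{\R^2} |V(t) u_{\infty}(x,y)|^2 \, dy \, dt \lesssim \int_{\R^2} \frac{|\wh{u}_{\infty}(\zeta)|^2}{3\xi^2+\eta^2} \, d\zeta < \infty ,
\]
which suffices.
If $u_{\infty} \in X$, we split it at $x=R/2$.
The right part is $O(R^{-1})$ in $L^2$.
Since $\max(x_1,x_2) \ge x$, the kernel \eqref{kernel} is $O(x^{-2})$ for $x>0$.
So the evolution of the left part is $O(R^{-2} \| u_{\infty} \|_{L^1})$ on $\{ x \ge R \}$.
Each part contributes $O(1)$ to $F(R)$.
\end{proof}

\appendix

\section{Remark on the paper by Segata \cite{Seg26}} \label{appendix}

After a linear change of variables and a change of sign, the main theorem of \cite{Seg26} reads as follows.
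Let $u_{\infty}$ be small in a certain weighted norm, which controls $\| u_{\infty} \|_{L^2 \cap \dot{H}^{-1}}$ and $\sup_{t>0} t \| V(t) u_{\infty} \|_{L^{\infty}}$.
Then there is a solution $u \in C(\R; H^1(\R^2))$ to the equation in \eqref{zk} such that
\[
\| u(t) - V(t) u_{\infty} \|_{H^2} \lesssim t^{-\alpha}
\]
for some $\alpha>\frac{2}{3}$.
These solutions scatter, and $\| u(t) \|_{L^{\infty}} \lesssim t^{-\frac{2}{3}}$ for $t \ge 1$.
Hence the localization of $u_0$ cannot be removed from Theorem \ref{thm}.

There is no conflict between the two results.
Corollary \ref{cor} with $J=0$ shows that $u(0) \notin L^1(\R^2)$ whenever $u_{\infty} \neq 0$, even if $u_{\infty}$ is a Schwartz function.
In other words, the range of the wave operator $u_{\infty} \mapsto u(0)$ constructed in \cite{Seg26} contains no integrable function other than zero.

\end{document}
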